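# On a Short Proof of Asymptotic Optimality of the Shiryaev Procedure: Non-iid Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit Bayesian sequential changepoint detection for dependent, non-identically distributed observations and a general prior distribution. Tartakovsky (2017) proved that the Shiryaev procedure asymptotically minimizes the moments of the detection delay up to order $r$ under an $r$-complete convergence condition on the log-likelihood ratio. We give a short, self-contained proof of this theorem. Two fixed-sample inequalities determine the limit in probability of the normalized delay, and a counting argument supplies an integrable majorant. The proof needs weaker assumptions than the original. If the prior has an exponential tail, the weak law of large numbers alone gives optimality for all moments. If the tail is heavy, the $r$-complete condition is needed for only one deviation level.

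## 1. Introduction

Bayesian quickest detection goes back to Shiryaev (1963). For a geometric change point and observations that are independent and identically distributed (iid) on either side of it, he showed that the best rule stops when the posterior probability of a change reaches a threshold. Tartakovsky and Veeravalli (2005) proved that this rule remains asymptotically optimal in non-iid models whose normalized log-likelihood ratio (LLR) converges $r$-quickly. Baron and Tartakovsky (2006) treated continuous time. Tartakovsky (2017, Theorem 3.1) then confirmed a conjecture of these papers by replacing $r$-quick convergence with $r$-complete convergence.

His proof consists of two sharp moment estimates. The lower one, in the manner of Lai (1998), changes measure at the stopping time, controls the running maximum of the LLR, and truncates the prior at a level depending on the false alarm probability. The upper one introduces an auxiliary stopping time for every value of the change point and integrates its tail beyond a cutoff depending on that value. Fuh and Tartakovsky (2019) and Tartakovsky (2019) build on the same theory and retain its rate-of-convergence assumptions. The stopped change of measure and the running maximum also underlie the recent minimax lower bound of Ram and Ramdas (2026).

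Our purpose is to prove the theorem without these constructions. We find the sharp constant only in probability, which requires looking at the LLR at a single time. Moments then follow by dominated convergence, for which a crude bound on the delay is enough. When the prior has an exponential tail, such a bound holds for every observation model, so the rate-of-convergence assumption disappears. We have not seen this last conclusion in the literature.

The ingredients have precedents. Combining a limit theorem for a stopping time with uniform integrability is classical. In change detection it is used, with $r$-quick conditions, by Dayanik, Powell and Yamazaki (2013) and Dayanik and Yamazaki (2013). Inequality (3.2) adapts the Neyman–Pearson converse bound of information-spectrum theory (Verdú and Han, 1994; Han, 2003). The false alarm bound in (2.6) is standard, and keeping one term of the Shiryaev statistic, as in (3.3), is also the starting point of Tartakovsky's upper bound. The number of deviations in the law of large numbers, on which our majorant is modeled, was studied by Slivka and Severo (1970).

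Section 2 sets up the problem. Section 3 proves the main result and deduces Tartakovsky's theorem. Section 4 gives an example separating the two kinds of priors, and Section 5 contains closing remarks. The two lemmas are proved in the Appendix. No result from the papers cited is used in the proofs.

## 2. Problem setup and preliminaries

### 2.1. The changepoint model

Let $X_1,X_2,\dots$ be the observations and $\mathscr F_n=\sigma(X_1,\dots,X_n)$. Their law is $\mathsf P_\infty$ if there is no change, and $\mathsf P_k$ if exactly $k\ge0$ observations precede the change. We assume only that

$$
\mathsf P_k=\mathsf P_\infty\ \text{ on }\mathscr F_k,\qquad d\mathsf P_k=e^{\lambda_n^k}\,d\mathsf P_\infty\ \text{ on }\mathscr F_n\quad(n>k),
$$

where $\lambda_n^k$ is the LLR. In particular, the post-change conditional densities may depend on $k$.

The change point $\nu$ has prior probabilities $\pi_k$, $k\ge0$. We write $\mathsf P$ and $\mathsf E$ for the joint law of $\nu$ and the observations and its expectation. Any probability that the change precedes the start of observation is included in $\pi_0$ (see Remark 3.1). Put $S_n=\mathsf P(\nu\ge n)$. We assume that

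$$
\lim_{n\to\infty}\frac{|\log S_n|}{n}=\mu\quad\text{for some }0\le\mu<\infty. \tag{2.1}
$$

When $\mu=0$, moments of order $r$ will also require

$$
\mathsf E|\log\pi_\nu|^r=\sum_{k\ge0}\pi_k|\log\pi_k|^r<\infty. \tag{2.2}
$$

Together these form condition **C** of Tartakovsky (2017).

### 2.2. Optimality criteria

A detection procedure is an $(\mathscr F_n)$-stopping time $T$ with values in $\{1,2,\dots,\infty\}$. Its probability of false alarm is $\mathsf{PFA}(T)=\mathsf P(T\le\nu)$. The $m$th moment of its delay is

$$
\mathcal R_m(T)=\mathsf E[(T-\nu)^m\mid T>\nu]=\frac{\mathsf E[((T-\nu)^+)^m]}{1-\mathsf{PFA}(T)}. \tag{2.3}
$$

We seek to minimize $\mathcal R_m$ over $\mathbb C_\alpha=\{T:\mathsf{PFA}(T)\le\alpha\}$, to first order as $\alpha\to0$.

### 2.3. The Shiryaev procedure

For $A>0$, define

$$
\Lambda_n=\frac1{S_n}\sum_{k=0}^{n-1}\pi_ke^{\lambda_n^k},\qquad T_A=\inf\{n\ge1:\Lambda_n\ge A\}. \tag{2.4}
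$$

Summing over the values of $\nu$ gives, for $G\in\mathscr F_n$,

$$
\mathsf P(G,\ \nu\ge n)=S_n\mathsf P_\infty(G),\qquad \mathsf P(G,\ \nu<n)=S_n\mathsf E_\infty[\Lambda_n;G]. \tag{2.5}
$$

These identities imply

$$
\mathsf{PFA}(T_A)\le\frac1{1+A},\qquad \mathsf P(T_A>n)\le(1+A)S_n. \tag{2.6}
$$

For the first bound, take $G=\{T_A=n\}$, on which $\Lambda_n\ge A$, and sum over $n$ to get $1-\mathsf{PFA}(T_A)\ge A\,\mathsf{PFA}(T_A)$. For the second, take $G=\{T_A>n\}$, on which $\Lambda_n<A$, and add the two identities.

### 2.4. Convergence in probability versus $r$-complete convergence

Our basic assumption is the weak law of large numbers: for some $0<I<\infty$,

$$
n^{-1}\lambda_{k+n}^k\to I\quad\text{in }\mathsf P_k\text{-probability whenever }\pi_k>0. \tag{2.7}
$$

Its rate on the left is measured by

$$
\Upsilon_r(\varepsilon)=\sum_{k\ge0}\pi_k\sum_{n\ge1}n^{r-1}\mathsf P_k\big(\lambda_{k+n}^k<(I-\varepsilon)n\big).
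$$

Tartakovsky (2017) assumes that, for all $\varepsilon>0$ and $k\ge0$,

$$
\lim_{M\to\infty}\mathsf P_k\Big(\max_{1\le n\le M}\lambda_{k+n}^k\ge(1+\varepsilon)IM\Big)=0\qquad\text{and}\qquad\Upsilon_r(\varepsilon)<\infty. \tag{2.8}
$$

## 3. Asymptotic operating characteristics and optimality

Put $c=I+\mu$ and

$$
Y_n=\lambda_{\nu+n}^\nu-\log S_{\nu+n}.
$$

Under (2.1) and (2.7), $Y_n/n\to c$ in probability conditionally on each possible value of $\nu$. Averaging over $\nu$ gives

$$
Y_n/n\to c\quad\text{in }\mathsf P\text{-probability}. \tag{3.1}
$$

The first lemma says that a procedure with few false alarms can seldom have stopped while $Y_n$ is small, and that the Shiryaev procedure has stopped once $Y_n$ is large.

**Lemma 3.1.** *For every procedure $T$, integer $n\ge1$, real $y$ and $A>0$,*

$$
\mathsf P(T-\nu\le n)\le\mathsf P(Y_n>y)+e^y\,\mathsf{PFA}(T), \tag{3.2}
$$

$$
\mathsf P(T_A-\nu>n)\le\mathsf P(Y_n+\log\pi_\nu<\log A). \tag{3.3}
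$$

We can now state the main result.

**Theorem 3.1.** *Let $r\ge1$, and assume (2.1) and (2.7). If $\mu=0$, assume also (2.2) and that $\Upsilon_r(\varepsilon)<\infty$ for some $\varepsilon\in(0,I)$.*

**(i)** *For all $0<m\le r$,*

$$
\lim_{A\to\infty}\frac{\mathcal R_m(T_A)}{(\log A)^m}=\frac1{(I+\mu)^m}. \tag{3.4}
$$

**(ii)** *Let the thresholds $A_\alpha$ satisfy $T_{A_\alpha}\in\mathbb C_\alpha$ and $\log A_\alpha\sim|\log\alpha|$. Then, for all $0<m\le r$,*

$$
\inf_{T\in\mathbb C_\alpha}\mathcal R_m(T)\sim\mathcal R_m(T_{A_\alpha})\sim\Big(\frac{|\log\alpha|}{I+\mu}\Big)^m\quad\text{as }\alpha\to0. \tag{3.5}
$$

*The choice $A_\alpha=(1-\alpha)/\alpha$ meets both requirements.*

The second lemma provides the majorant. The value of the constant $b$ plays no role.

**Lemma 3.2.** *Under the assumptions of Theorem 3.1, there are a constant $b>0$ and a random variable $N\ge0$ with $\mathsf EN^r<\infty$ such that*

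$$
(T_A-\nu)^+\le b^{-1}\log A+1+N\quad\text{for all }A>1. \tag{3.6}
$$

*Proof of Theorem 3.1.* Fix $t>0$, put $n=\lfloor ta\rfloor$, and let $a\to\infty$. By (3.1), $Y_n/a\to tc$ in probability. If $tc<1$, choose $\theta\in(tc,1)$ and apply (3.2) with $y=\theta a$:

$$
\sup_{T:\ \mathsf{PFA}(T)\le e^{-a}}\mathsf P(T-\nu\le ta)\le\mathsf P(Y_n>\theta a)+e^{-(1-\theta)a}\to0. \tag{3.7}
$$

If $tc>1$, apply (3.3), noting that $\log\pi_\nu$ is almost surely finite:

$$
\mathsf P(T_{e^a}-\nu>ta)\le\mathsf P(Y_n+\log\pi_\nu<a)\to0. \tag{3.8}
$$

(i) Take $a=\log A$. By (2.6), $\mathsf{PFA}(T_A)\le e^{-a}$, so (3.7) and (3.8) show that $(T_A-\nu)^+/a\to1/c$ in probability. For $a\ge1$, Lemma 3.2 bounds this ratio by $b^{-1}+1+N\in L^r$. By dominated convergence, its $m$th moment tends to $c^{-m}$. The denominator in (2.3) tends to $1$, and (3.4) follows.

(ii) Take $a=|\log\alpha|$. Since $\mathcal R_m(T)\ge(ta)^m\,\mathsf P(T-\nu>ta)$, relation (3.7) gives

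$$
\liminf_{\alpha\to0}\ a^{-m}\inf_{T\in\mathbb C_\alpha}\mathcal R_m(T)\ge t^m\quad\text{for every }0<t<1/c.
$$

The infimum is at most $\mathcal R_m(T_{A_\alpha})$, which is asymptotic to $(a/c)^m$ by (i). This proves (3.5). The last assertion follows from (2.6). ∎

The original theorem is a special case.

**Corollary 3.1** (Tartakovsky, 2017, Theorem 3.1). *Let $r\ge1$. Assume (2.1), together with (2.2) if $\mu=0$, and let (2.8) hold for some $0<I<\infty$. Then assertions (i) and (ii) of Theorem 3.1 hold.*

*Proof.* Only (2.7) needs checking. The first condition in (2.8) controls upward deviations, because the maximum is at least its last term. The second controls downward deviations, because the terms of a convergent series tend to zero. ∎

**Remark 3.1.** Tartakovsky (2017) keeps a separate mass $q=\mathsf P(\nu<0)<1$, on which the data follow $\mathsf P_0$. Moving it to $\nu=0$ changes neither $T_A$ nor any false alarm probability, and measures the delay from the start of observation.

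One may instead omit $\{\nu<0\}$ from $\Upsilon_r$ and from the numerator of (2.3), as the sums displayed in that paper do. Our argument then applies under $\mathsf P(\cdot\mid\nu\ge0)$, since Lemma 3.1 is proved for each value of $\nu$ separately and the second bound in (2.6) only gains a factor $1/(1-q)$. With that convention all the moment asymptotics carry a factor $1-q$, which cancels in the optimality ratio.

## 4. An example

**Example 4.1** (A sensor with a random start-up time). Let $X_1=\zeta$ be a positive integer-valued random variable, and let

$$
X_n=\mathbb 1_{\{n>\max(\nu,\zeta)\}}+\xi_n,\qquad n\ge2,
$$

where the $\xi_n$ are standard normal and $\nu,\zeta,\xi_2,\xi_3,\dots$ are independent. Then

$$
\lambda_n^k=\sum_{\max(k,\zeta)<i\le n}\big(X_i-\tfrac12\big),
$$

so (2.7) holds with $I=1/2$, even almost surely.

Suppose first that $\mu>0$ and $\mathsf E\zeta=\infty$. Since $\lambda_{k+n}^k=0$ on $\{\zeta\ge k+n\}$, we have $\Upsilon_r(\varepsilon)=\infty$ for all $r\ge1$ and $\varepsilon<1/2$. Thus (2.8) fails, yet Theorem 3.1 gives asymptotic optimality for every moment.

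Now take any prior with $\mu=0$. Then $\delta_n=|\log S_n|/n\to0$, so we can choose $\zeta$ with $\mathsf P(\zeta\ge n)\ge\sqrt{\delta_n}$ for all large $n$. Put $A_n=1/S_n$. On $\{\zeta\ge n\}$ we have $\Lambda_j=1/S_j-1<A_n$ for all $j\le n$, and hence $T_{A_n}>n$. Therefore

$$
\frac{\mathcal R_1(T_{A_n})}{\log A_n}\ge\frac{(n/2)\,\mathsf P(\nu\le n/2)\,\mathsf P(\zeta\ge n)}{n\delta_n}\to\infty.
$$

So for every prior with $\mu=0$, the law of large numbers alone is insufficient for (3.4).

## 5. Concluding remarks

1. The running maximum of the LLR is avoided because $\{T\le k+n\}$ belongs to $\mathscr F_{k+n}$. The measure can therefore be changed at the fixed time $k+n$ instead of at $T$. Truncation of the prior is avoided because the prior tail is built into $Y_n$, which makes the error term in (3.2) the same for every $k$.

2. Lemma 3.2 explains why $r$-quick convergence is unnecessary. That condition controls the *last* time at which the LLR is too small. The delay is controlled by the *number* of times at which the procedure is behind schedule, and an $r$-complete series bounds the $r$th moment of this number directly.

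3. If $\pi_k>0$, conditioning on $\nu=k$ multiplies probabilities by at most $1/\pi_k$. Hence (3.7), (3.8) and Lemma 3.2 hold under $\mathsf P_k$, and the same proof gives (3.4) and (3.5) for $\mathsf E_k[(T-k)^m\mid T>k]$. Pointwise optimality of this kind was obtained under $r$-complete conditions by Tartakovsky (2019).

## Appendix: Proofs of Lemmas

*Proof of Lemma 3.1.* Fix $k$ and let

$$
G=\{T\le k+n,\ \ \lambda_{k+n}^k-\log S_{k+n}\le y\}\in\mathscr F_{k+n}.
$$

On $G$ the likelihood ratio is at most $e^yS_{k+n}$. Thus, by (2.5),

$$
\mathsf P_k(G)\le e^yS_{k+n}\mathsf P_\infty(G)=e^y\,\mathsf P(G,\ \nu\ge k+n)\le e^y\,\mathsf{PFA}(T).
$$

Averaging with weights $\pi_k$ gives $\mathsf P(T-\nu\le n,\ Y_n\le y)\le e^y\,\mathsf{PFA}(T)$, which implies (3.2).

Keeping only the term $k=\nu$ in (2.4) gives $\Lambda_{\nu+n}\ge\pi_\nu e^{Y_n}$. Since $T_A>\nu+n$ forces $\Lambda_{\nu+n}<A$, inequality (3.3) follows. ∎

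*Proof of Lemma 3.2.* For $b>0$, define

$$
B_n=\{T_{e^{bn}}>\nu+n\},\qquad N=\sum_{n\ge1}\mathbb 1_{B_n}.
$$

Since $T_A$ is nondecreasing in $A$, the event $B_n$ occurs for every integer $n$ with $b^{-1}\log A\le n<T_A-\nu$. Counting these integers gives (3.6).

The $j$th index counted by $N$ is at least $j$, so

$$
N^r\le r\sum_{j=1}^Nj^{r-1}\le r\sum_{n\ge1}n^{r-1}\mathbb 1_{B_n}.
$$

It remains to choose $b$ so that $\sum_nn^{r-1}\mathsf P(B_n)<\infty$.

If $\mu>0$, take $b=\mu/2$. By (2.6) and (2.1),

$$
\mathsf P(B_n)\le\mathsf P(T_{e^{bn}}>n)\le(1+e^{bn})S_n=e^{-\mu n/2+o(n)},
$$

so the series converges.

If $\mu=0$, take $b=(I-\varepsilon)/2$. Since $Y_n\ge\lambda_{\nu+n}^\nu$, inequality (3.3) gives

$$
\mathsf P(B_n)\le\mathsf P(\lambda_{\nu+n}^\nu<2bn)+\mathsf P(|\log\pi_\nu|>bn).
$$

Using $\sum_{1\le n<x}n^{r-1}\le x^r$ for $x\ge0$, we conclude that

$$
\sum_{n\ge1}n^{r-1}\mathsf P(B_n)\le\Upsilon_r(\varepsilon)+b^{-r}\,\mathsf E|\log\pi_\nu|^r<\infty. \qquad ∎
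$$
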